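\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\luc}{\mathscr{LUC}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Radicals of second duals of group algebras]{Radicals of second duals of group algebras: Granirer's and White's Theorems without amenability}
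\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The second dual $L^1(G)^{**}$ of the group algebra of a locally compact group is a Banach algebra under the first Arens product. Its radical has been known since 1973 to be nonzero when $G$ is nondiscrete, or infinite and amenable. We settle the remaining case, which includes the free groups: $L^1(G)^{**}$ is semisimple only when $G$ is finite. The same holds for every Beurling algebra $L^1(G,\omega)$, and $\luc(G)^*$ is semisimple only when $G$ is compact.

The proofs combine interpolation on widely separated sets with a positive idempotent of rank one, which takes the place of an invariant mean. Interpolation is then applied to show that the radical of $\ell^1(\Z)^{**}$ is not nil, and to compute the radical of $\ell^1(G)^{**}$ for a class of infinite locally finite groups, where it has square zero.
\end{abstract}

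\maketitle

\section{Introduction}

Let $G$ be a locally compact group. The group algebra $L^1(G)$ is always semisimple, but this property tends to be lost in its second dual. Civin and Yood \cite{CY} discovered this in 1961. For discrete groups, their observation was that the difference of two left invariant means lies in the radical of $\ell^1(G)^{**}$. The following two theorems are, to our knowledge, the strongest general results in this direction.

\begin{theorem}[Granirer's Theorem, \cite{Gr}]\label{granirer}
If $G$ is a nondiscrete locally compact group, or an infinite discrete amenable group, then the radical of $L^1(G)^{**}$ is not norm separable.
\end{theorem}

\begin{theorem}[White's Theorem, \cite{W}]\label{white}
There is no weight $\omega$ on $\Z$ for which $\ell^1(\Z,\omega)^{**}$ is semisimple.
\end{theorem}

Theorem \ref{granirer} leaves out the discrete nonamenable groups, which have no invariant means to subtract. Whether $\ell^1(G)^{**}$ can be semisimple for such a group has remained open, even for the free group $\mathbb F_2$; see the memoirs of Dales and Lau \cite{DL} and of Dales, Lau and Strauss \cite{DLS}. Our main objective is to solve this problem, together with its weighted version.

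\begin{theorem}\label{main}
Let $G$ be an infinite locally compact group. Then $L^1(G)^{**}$ contains a nonzero nilpotent ideal, and so it is not semisimple. The same is true of $L^1(G,\omega)^{**}$ for every weight $\omega$ on $G$.
\end{theorem}

One of our tools is a principle used in the approach of Filali and Galindo \cite{FG} to the theorems of Veech and Pym. Functions prescribed independently around the points of a well separated set can be assembled into one uniformly continuous function, and this forces the points in the closure of the set to multiply freely. Radicals are not considered in \cite{FG}. Here we apply that principle to measures as well as to points, and it is our way of showing that a product is \emph{not} zero. Its basic form is given in Section \ref{sec:sep}.

Products that \emph{are} zero come from Section \ref{sec:cones}, where we study minimal cones of positive functionals. In the unweighted case they provide, on any group, a mean $p$ such that $p\mu p=p$ for every mean $\mu$. This identity is familiar in the theory of compact affine semigroups. What seems to have gone unnoticed is that it can replace invariance in the argument of Civin and Yood.

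Section \ref{sec:gran} puts the two ingredients together and proves the first statement of Theorem \ref{main}. The ideal found there has cube zero, and it has square zero exactly when $G$ is amenable. The weighted statement needs more work and is proved in Section \ref{sec:white}.

In the last section we turn to the powers of the radical. Dales and Lau \cite{DL} asked whether $\rad L^1(G)^{**}$ always has square zero. White \cite{W} showed that for $G=\bigoplus_{\N}\Z$ it contains nilpotent elements of every index. We prove this for $\Z$ itself, and for every discrete group with infinite centre, and we exhibit an element of the radical that is not nilpotent. In the opposite direction, we determine the radical completely for groups such as $SL(2,\overline{\mathbb F_2})$, and find that its square is zero.

\section{The algebras and their radicals}\label{sec:prelim}

We fix here our notation. General references are \cite{BJM} and \cite{DL}. Groups are locally compact and Hausdorff, with identity $e$, and ${}_sf(t)=f(st)$.

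Second duals carry the first Arens product. Inversion in $G$ transfers our results to the second one.

\subsection{The algebra $\luc(G)^*$}
The $C^*$-algebra $\luc(G)$ consists of the bounded continuous functions $f$ for which $s\mapsto{}_sf$ is norm continuous. Its spectrum is $G^\luc$. Its dual is a unital Banach algebra with the product
\begin{equation}\label{product}
\pr{\mu\nu}{f}=\pr{\mu}{\nu\cdot f},\qquad (\nu\cdot f)(s)=\pr{\nu}{{}_sf}.
\end{equation}
Evaluation at $x\in G^\luc$ is denoted by $\delta_x$, and $s\mu$ stands for $\delta_s\mu$ when $s\in G$. The maps $\mu\mapsto s\mu$ are weak$^*$-continuous. Moreover:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item a product of positive functionals is positive;
\item $\mu\mapsto\mu\nu$ is weak$^*$-continuous for every $\nu$;
\item if $\pr{s\nu}{f}=0$ for all $s\in G$, then $\pr{\mu\nu}{f}=0$ for all $\mu$.
\end{enumerate}
The map $\mu\mapsto\pr{\mu}{1}$ is a character. A \emph{mean} is a positive functional of norm one. A mean $m$ is \emph{left invariant} if $sm=m$ for all $s\in G$, in which case $\mu m=\pr{\mu}{1}m$ for all $\mu$. The group is \emph{amenable} when such a mean exists.

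If $G$ is discrete, then $\luc(G)^*=\ell^1(G)^{**}$ is the space of regular Borel measures on $\beta G$. In general, restriction is a homomorphism of $L^1(G)^{**}$ onto $\luc(G)^*$ whose kernel has square zero. The radical of the former algebra is therefore the preimage of the radical of the latter.

\subsection{Weights}
A \emph{weight} is a continuous function $\omega\colon G\to(0,\infty)$ with $\omega(st)\le\omega(s)\omega(t)$. The Beurling algebra $L^1(G,\omega)$ is the convolution algebra of the functions $a$ with $a\omega\in L^1(G)$.

Let $G$ be discrete. Then $\ell^1(G,\omega)^{**}$ is the dual of the space of functions $f$ with $f/\omega$ bounded. The map $f\mapsto f/\omega$ identifies this space with $C(\beta G)$, preserving norm and order. The product is again given by \eqref{product}, left translations are weak$^*$-continuous, and (P1)--(P3) hold. For $\mu\ge0$ we have $\|\mu\|=\pr{\mu}{\omega}$.

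\subsection{Radicals}
The Jacobson radical $\rad\A$ of a Banach algebra $\A$ is a closed ideal. Its elements have spectral radius zero, and it contains every nilpotent ideal. If $\mu\A\mu=\{0\}$, then $\mu$ generates a nilpotent ideal, and so $\mu\in\rad\A$. The algebra is \emph{semiprime} if this happens only for $\mu=0$.

\section{Separated sets and isometric translations}\label{sec:sep}

A set $T\subseteq G$ is \emph{right uniformly discrete} if the sets $Ut$, $t\in T$, are pairwise disjoint for some neighbourhood $U$ of $e$. Every bounded function on such a set extends to a member of $\luc(G)$, see \cite[Section 3]{FG}. The reason is the following lemma.

\begin{lemma}\label{glue}
Let $(f_i)$ be a family in the unit ball of $\luc(G)$ such that $f_if_j=0$ for $i\ne j$ and $\sup_i\|{}_sf_i-f_i\|\to0$ as $s\to e$. Then the pointwise sum $f=\sum_if_i$ is in the unit ball of $\luc(G)$.
\end{lemma}

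\begin{proof}
At most one term contributes to $f(t)$, and at most two contribute to $f(st)-f(t)$. Hence $\|f\|\le1$ and $\|{}_sf-f\|\le2\sup_i\|{}_sf_i-f_i\|$.
\end{proof}

We now let the separation grow, as in the construction of t-sets in \cite[Section 3]{FG}. The outcome is a version of the cancellation and factorization theorems of Filali and Pym \cite{FP} and Neufang \cite{N}. We prove it in the form we need. Let $\kappa(G)$ be the least number of compact sets that cover $G$.

\begin{proposition}\label{isom}
Let $G$ be noncompact and $\kappa=\kappa(G)$. There is $X\subseteq G^\luc$ with $|X|=2^{2^\kappa}$ such that
\[
\Big\|\sum_{i=1}^n\mu_i\delta_{x_i}\Big\|=\sum_{i=1}^n\|\mu_i\|
\]
for all distinct $x_1,\dots,x_n\in X$ and all $\mu_1,\dots,\mu_n\in\luc(G)^*$.
\end{proposition}

\begin{proof}
Fix a compact neighbourhood $U$ of $e$, and nonempty compact sets $K_\alpha$, $\alpha<\kappa$, such that every compact set lies in one of them. There are points $t_{\alpha\beta}$, $\alpha,\beta<\kappa$, for which the sets $UK_\alpha t_{\alpha\beta}$ are pairwise disjoint. Indeed, if $\kappa\times\kappa$ is well ordered in type $\kappa$, each point has to avoid fewer than $\kappa$ compact sets.

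Let $\mathcal V$ be an ultrafilter on $\kappa$ containing $\{\alpha:K\subseteq K_\alpha\}$ for every compact $K$. For each ultrafilter $\mathcal U$ on $\kappa$, put
\[
x_{\mathcal U}=\lim_{\beta\to\mathcal U}\lim_{\alpha\to\mathcal V}t_{\alpha\beta}\in G^\luc .
\]
Take a continuous $\varphi\colon G\to[0,1]$ supported in $U$ with $\varphi(e)=1$, and set $\varphi_\alpha(t)=\max_{k\in K_\alpha}\varphi(tk^{-1})$. Then $\varphi_\alpha$ equals $1$ on $K_\alpha$, vanishes off $UK_\alpha$, and satisfies $\|{}_s\varphi_\alpha-\varphi_\alpha\|\le\|{}_s\varphi-\varphi\|$.

Let $\mathcal U_1,\dots,\mathcal U_n$ be distinct, write $x_i=x_{\mathcal U_i}$, and choose pairwise disjoint sets $P_i\in\mathcal U_i$. Given $f_1,\dots,f_n$ in the unit ball of $\luc(G)$, Lemma \ref{glue} shows that
\[
f(t)=\sum_{i=1}^n\sum_{\beta\in P_i}\sum_{\alpha<\kappa}(\varphi_\alpha f_i)(tt_{\alpha\beta}^{-1})
\]
is in that ball too. If $s\in K_\alpha$ and $\beta\in P_i$, then $f(st_{\alpha\beta})=f_i(s)$. Thus $\delta_{x_i}\cdot f=f_i$, and
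\[
\Big\langle\sum_i\mu_i\delta_{x_i},f\Big\rangle=\sum_i\pr{\mu_i}{f_i}.
\]
The norm identity follows on taking the supremum over $f_1,\dots,f_n$. It shows in particular that the $2^{2^\kappa}$ points $x_{\mathcal U}$ are distinct.
\end{proof}

\section{Minimal cones and idempotents of rank one}\label{sec:cones}

In this section $\Omega$ is a compact space and $\A=C(\Omega)^*$ is a Banach algebra satisfying (P1) and (P2). The positive cone is $\A_+$. On $\A_+$ the norm is evaluation at the unit of $C(\Omega)$, so it is additive and weak$^*$-continuous there.

\begin{definition}
A \emph{left cone} is a weak$^*$-closed convex cone $C\subseteq\A_+$ such that $C\ne\{0\}$ and $\A_+C\subseteq C$. Its \emph{base} is $C_1=\{\mu\in C:\|\mu\|=1\}$.
\end{definition}

Bases are nonempty and weak$^*$-compact. By Zorn's Lemma, every left cone contains a minimal one.

When the means form a semigroup, the next theorem amounts to the known fact that the groups in the minimal ideal of a compact affine semigroup are trivial. See Cohen and Collins \cite{CC} for jointly continuous multiplication, and \cite{BJM78} and \cite{Ma} for one-sided continuity. The dynamical counterpart is the proximality of irreducible affine flows \cite{Gl}. With a weight, a product of nonzero positive elements may vanish, and this is why we work with cones.

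\begin{theorem}\label{cone}
Let $C$ be a minimal left cone with $CC\ne\{0\}$. Then there is a nonzero idempotent $p\in C$ such that $C=\A_+p$ and $p\A p=\C p$.
\end{theorem}

\begin{proof}
Let $\nu\in C$ satisfy $C\nu\ne\{0\}$. The set $\{\mu\in C:\mu\nu=0\}$ is a proper weak$^*$-closed subcone of $C$, stable under left multiplication by $\A_+$. By minimality it is $\{0\}$. The continuous function $\mu\mapsto\|\mu\nu\|$ therefore has a positive minimum $c$ on $C_1$, and
\begin{equation}\label{below}
\|\mu\nu\|\ge c\|\mu\|\qquad(\mu\in C).
\end{equation}
If a net $(\mu_i\nu)$ in $C\nu$ converges weak$^*$, so do its norms. By \eqref{below}, the net $(\mu_i)$ is eventually bounded and has a cluster point in $C$. Hence $C\nu$ is weak$^*$-closed, and it is a left cone inside $C$. We have proved that
\begin{equation}\label{onto}
C\nu=C\quad\text{whenever }\nu\in C\text{ and }C\nu\ne\{0\}.
\end{equation}

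Fix such a $\nu$. The set $\{\mu\in C:\mu\nu=\nu\}$ is a semigroup, nonempty by \eqref{onto} and weak$^*$-compact by \eqref{below}. A compact right topological semigroup has an idempotent, so this one contains an idempotent $p$, which cannot be $0$. By \eqref{onto}, $C=Cp\subseteq\A_+p\subseteq C$.

Put $H=\{\mu\in\A_+:p\mu p=\mu\}\setminus\{0\}$, a subset of $C$. If $\nu\in H$, then $p\nu=\nu\ne0$, so \eqref{onto} gives $\mu\in C$ with $\mu\nu=p$. Then $p\mu p\in H$ is a left inverse of $\nu$. It follows that $H$ is closed under products and is a group with identity $p$.

Now let $\nu\in H$, and let $\alpha$ be the largest real number with $\nu-\alpha p\ge0$. Suppose that $\nu'=\nu-\alpha p$ is not zero. Then $\nu'\in H$, and it has an inverse $\lambda\in H$. For $0<t<1/\|\lambda\|$, the element $p+\sum_{n\ge1}t^n\lambda^n$ belongs to $H$. Its inverse in the algebra $p\A p$ is $p-t\lambda$, which must therefore belong to $H$ as well. So
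\[
\nu-(\alpha+t)p=\nu'(p-t\lambda)\ge0,
\]
against the choice of $\alpha$. Hence $\nu=\alpha p$. Since $\A_+$ spans $\A$, we conclude that $p\A p=\C p$.
\end{proof}

\section{Granirer's Theorem}\label{sec:gran}

We can now remove amenability from Theorem \ref{granirer}.

\begin{theorem}\label{ideal}
Let $G$ be a noncompact locally compact group. Then $\luc(G)^*$ has a closed ideal $N$ with the following properties.
\begin{enumerate}
\item $N^3=\{0\}$.
\item $N$ contains a linearly isometric copy of $\ell^1\big(2^{2^{\kappa(G)}}\big)$.
\item $N^2=\{0\}$ if and only if $G$ is amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\A=\luc(G)^*$, and let $\A_0$ be the ideal $\{\mu:\pr{\mu}{1}=0\}$. A product of means is a mean, so Theorem \ref{cone} applies to any minimal left cone. Evaluating at $1$, we see that the idempotent $p$ is a mean and that
\begin{equation}\label{pmp}
p\mu p=\pr{\mu}{1}\,p\qquad(\mu\in\A).
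\end{equation}
Let $J$ be the closed linear span of $\A p\A$, and put $N=J\cap\A_0$.

(i) By \eqref{pmp}, $p\A_0p=\{0\}$. Hence $J\A_0J=\{0\}$, and so $N^3=\{0\}$.

(ii) Split the set $X$ of Proposition \ref{isom} into pairs $\{x,y\}$. The elements $\frac12(p\delta_x-p\delta_y)$ lie in $N$. By that proposition, they are isometrically equivalent to the unit vector basis of $\ell^1(|X|)$.

(iii) If $m$ is a left invariant mean, then so is $mp$, and \eqref{pmp} gives $p=p(mp)=mp$. Thus $p$ is left invariant and $\A_0p=\{0\}$. It follows that $\A_0J=\{0\}$, and so $N^2=\{0\}$.

If $G$ is not amenable, there is $s\in G$ such that $\mu=sp-p\ne0$. For distinct $x,y\in X$, both $\mu$ and $p\delta_x-p\delta_y$ are in $N$. Since $\mu p=\mu$, their product is $\mu\delta_x-\mu\delta_y$, which has norm $2\|\mu\|>0$.
\end{proof}

\begin{corollary}\label{cor:semisimple}
Let $G$ be a locally compact group.
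\begin{enumerate}
\item $\luc(G)^*$ is semisimple if and only if $G$ is compact.
\item $L^1(G)^{**}$ is semisimple if and only if $G$ is finite. If $G$ is infinite, the radical is not norm separable.
\item If $G$ is infinite and discrete, then $\rad\ell^1(G)^{**}$ has dimension $2^{2^{|G|}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For compact $G$, $\luc(G)^*$ is the measure algebra $M(G)$, which is semisimple. For finite $G$ it is also $L^1(G)^{**}$. Infinite compact groups are covered in (ii) by Theorem \ref{granirer}. The rest follows from Theorem \ref{ideal} and the restriction map of Section \ref{sec:prelim}. For the upper bound in (iii), note that $\ell^1(G)^{**}$ has cardinality at most $2^{2^{|G|}}$.
\end{proof}

\begin{remark}
Identity \eqref{pmp} is available in $\A=\ell^1(S)^{**}$ for any semigroup $S$. Every $\mu$ in $\A_0p$ or in $p\A_0$ satisfies $\mu\A\mu=\{0\}$. So, if $\A$ is semiprime, then $mp=pm=p$ for all means $m$, and $p$ is the only left invariant mean. Thus $\ell^1(S)^{**}$ can be semisimple only when $S$ has exactly one left invariant mean.
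\end{remark}

\section{White's Theorem}\label{sec:white}

Two steps of the preceding proof fail in the presence of a weight. The norm need not be multiplicative on positive elements, and right translation by a point at infinity may annihilate $p$. We shall therefore separate finitely supported approximations to elements of a minimal cone, instead of separating points.

Let $G$ be an infinite discrete group, $\omega$ a weight, and $\A=\ell^1(G,\omega)^{**}$. Call $D\subseteq G$ \emph{small} if $|D|<|G|$. The positive functionals that vanish at $\omega1_D$ for every small $D$ form a left cone. Indeed, this cone is nonzero because $G$ carries uniform ultrafilters, and it is stable under left multiplication by (P3), since ${}_s(\omega1_D)\le\omega(s)\,\omega1_{s^{-1}D}$.

Fix a minimal left cone $C$ inside it. Let $P(D)$ be the convex hull of $\{\delta_t/\omega(t):t\notin D\}$. Then $C_1$ lies in the weak$^*$-closure of $P(D)$ for every small $D$.

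Suppose for the next lemma that $CC\ne\{0\}$. Take $p$ from Theorem \ref{cone} and put $h=p\cdot\omega$. This function is nonnegative, and $\pr{\mu}{h}=\|\mu p\|$ for $\mu\ge0$. Each $\xi\in C_1$ satisfies $\xi p=\xi$, and so $\pr{\xi}{h}=1$.

\begin{lemma}\label{pairs}
Let $F\subseteq G$ be finite and nonempty, $D\subseteq G$ be small and $\varepsilon>0$. There are $a,a'\in P(D)$ and $W\subseteq G$ such that
\begin{enumerate}
\item $\pr{a}{h}>1/2$;
\item $\pr{sa}{h1_{G\setminus W}}<\varepsilon$ and $\pr{sa'}{h1_W}<\varepsilon$ for all $s\in F$;
\item $|\pr{s(a-a')\nu}{\omega}|<\varepsilon$ for all $s\in F$ and $\nu\in C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case I:} \emph{$C_1$ has finitely many extreme points.}

By the Krein--Milman Theorem, (iii) only has to be checked at these points. Hence (i) and (iii) hold whenever $a$ and $a'$ lie in a suitable weak$^*$-neighbourhood of a fixed $\xi\in C_1$. Choose $a\in P(D)$ in this neighbourhood, put $W=F\supp a$, and choose $a'\in P(D\cup F^{-1}W)$ in the same neighbourhood. The quantities in (ii) are then zero.

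\textbf{Case II:} \emph{$C_1$ has infinitely many extreme points.}

We first find $\xi,\xi'\in C_1$ which satisfy (i)--(iii) in place of $a,a'$. The vectors $(\pr{s\xi}{\omega})_{s\in F}$, $\xi\in C_1$, form a bounded subset of $\R^F$. So there is an infinite set of extreme points, any two of which satisfy
\[
|\pr{s(\xi-\xi')}{\omega}|\le\varepsilon/2\qquad(s\in F).
\]
Choose $\xi$ in this set, and then $\xi'$ in it not proportional to any $t^{-1}s\xi$ with $s,t\in F$.

For $\nu\in C_1$ we have $p\nu=p\nu p=cp$, where $0\le c\le1$ because $\|p\nu\|\le\|p\|$. Therefore $(\xi-\xi')\nu=(\xi-\xi')p\nu=c(\xi-\xi')$, and
\begin{equation}\label{half}
|\pr{s(\xi-\xi')\nu}{\omega}|\le\varepsilon/2\qquad(s\in F,\ \nu\in C_1).
\end{equation}

Left translations permute the extreme rays of $C$. So $s\xi$ and $t\xi'$ lie on different extreme rays for all $s,t\in F$. Let $\sigma=s\xi\wedge t\xi'$, the infimum being taken in $\A_+$. Then $s\xi=\sigma p+(s\xi-\sigma)p$ is a decomposition in $C$, so $\sigma p$ is a multiple of $s\xi$. For the same reason it is a multiple of $t\xi'$. Hence $\sigma p=0$, that is, $\pr{\sigma}{h}=0$.

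Put $\zeta=\sum_{s\in F}s\xi$ and $\zeta'=\sum_{t\in F}t\xi'$. Since $\zeta\wedge\zeta'\le\sum_{s,t}s\xi\wedge t\xi'$, we obtain
\[
0=\pr{\zeta\wedge\zeta'}{h}=\inf_{W\subseteq G}\big(\pr{\zeta}{h1_{G\setminus W}}+\pr{\zeta'}{h1_W}\big).
\]
The second equality follows from the Hahn decomposition, on approximating Borel subsets of $\beta G$ by clopen ones. We may thus fix $W$ such that $(\xi,\xi')$ satisfies (ii). It also satisfies (i).

Let $\mathcal K$ be the set of pairs in $P(D)\times P(D)$ satisfying (i) and (ii) for this $W$. It is convex, and $(\xi,\xi')$ is in its weak$^*$-closure. Each $(a,a')\in\mathcal K$ defines a real function
\[
\Phi_{a,a'}(s,\nu)=\pr{s(a-a')\nu}{\omega}
\]
on $F\times C_1$. This function is affine in $\nu$, and it is continuous because $a$ and $a'$ are finitely supported.

Suppose that no pair in $\mathcal K$ satisfies (iii). By the Hahn--Banach Theorem, there is a real measure of norm one on $F\times C_1$ against which every $\Phi_{a,a'}$ has integral at least $\varepsilon$. Replace its positive and negative parts on each $\{s\}\times C_1$ by point masses at their barycentres. We obtain finitely many $s_j\in F$, $\nu_j\in C_1$ and $c_j\in\R$, with $\sum_j|c_j|=1$, such that
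\[
\sum_jc_j\pr{s_j(a-a')\nu_j}{\omega}\ge\varepsilon\qquad\text{for all }(a,a')\in\mathcal K.
\]
The left side is weak$^*$-continuous in $(a,a')$. So the inequality holds at $(\xi,\xi')$, which contradicts \eqref{half}.
\end{proof}

The next theorem completes the proof of Theorem \ref{main}.

\begin{theorem}\label{weighted}
Let $G$ be an infinite locally compact group and $\omega$ a weight on $G$. Then $L^1(G,\omega)^{**}$ is not semiprime.
\end{theorem}

\begin{proof}
The argument for nondiscrete $G$ is classical, compare \cite{CY,Gr}. Write $B=L^1(G,\omega)$. The closed linear span of $B^*\cdot B$ consists of continuous functions, so it is a proper subspace of $B^*=L^\infty(G,1/\omega)$. A nonzero $\nu\in B^{**}$ vanishing on it satisfies $B^{**}\nu=\{0\}$.

Let $G$ be discrete, keep the notation above, and suppose that $\A$ is semiprime. Then $CC\ne\{0\}$, for otherwise $\mu\A\mu=\{0\}$ for every $\mu\in C$. So Lemma \ref{pairs} is available.

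Well order the nonempty finite subsets $F$ of $G$ in type $|G|$. Apply the lemma recursively, with $\varepsilon=1/|F|$, to obtain $a_F$, $a'_F$ and $W_F$ such that the finite sets
\[
S_F=F(\supp a_F\cup\supp a'_F)
\]
are pairwise disjoint. This is possible because, at stage $F$, the union $S$ of the earlier sets is small and we may take $D=F^{-1}S$. Put $W=\bigcup_F(W_F\cap S_F)$. Since $W$ agrees with $W_F$ on $S_F$, statement (ii) of the lemma holds for every $F$ with this single set $W$.

Now direct the sets $F$ by inclusion, and let $(\mu,\mu')$ be a weak$^*$-cluster point of the net $(a_F,a'_F)$. Then $\mu\ge0$ and $\|\mu p\|\ge1/2$. As $C_1$ spans $\A p$, for all $s\in G$ and $\nu\in\A p$ we have
\begin{equation}\label{three}
\pr{s\mu}{h1_{G\setminus W}}=0,\qquad \pr{s\mu'}{h1_W}=0,\qquad \pr{s(\mu-\mu')\nu}{\omega}=0.
\end{equation}
By (P3), these equalities remain true when $s$ is replaced by any element of $\A$.

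Since $\mu p\ne0$ and $\A$ is semiprime, $p\A\mu p\ne\{0\}$. Choose $\tau\in p\A_+$ with $\tau\mu p\ne0$, and put $\lambda=\tau(\mu-\mu')$. The first two equalities in \eqref{three} give
\[
\pr{\lambda}{h1_W}=\pr{\tau\mu}{h}=\|\tau\mu p\|>0,
\]
so $\lambda\ne0$. If $\nu\in\A p$, then $\lambda\nu\in p\A p=\C p$, while $\pr{\lambda\nu}{\omega}=0$ by the third equality. As $\pr{p}{\omega}>0$, this forces $\lambda\nu=0$. Finally $\lambda=p\lambda$, and so $\lambda\A\lambda=(\lambda\A p)\lambda=\{0\}$. This contradicts semiprimeness.
\end{proof}

\section{Powers of the radical}\label{sec:powers}

By Theorem \ref{ideal}, the radical of $\luc(G)^*$ has nonzero square whenever $G$ is not amenable. We show here that both extremes occur among amenable groups.

\subsection{Radicals that are not nil}
White's example \cite{W} uses invariant means on the summands of $\bigoplus_\N\Z$. In $\Z$ there are no independent subgroups, and we use independent sets of digits instead.

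\begin{theorem}\label{notnil}
Let $G$ be a locally compact group whose centre contains an infinite discrete subgroup $Z$. Then $\rad\luc(G)^*$ contains nilpotent elements of every index, and an element that is not nilpotent. In particular, this holds for $\rad\ell^1(\Z)^{**}$.
\end{theorem}

\begin{proof}
We first choose finite sets $B_k\subseteq Z$ containing $e$, and elements $a_k\in B_k\setminus\{e\}$, such that
\begin{enumerate}
\item multiplication $B_1\times\dots\times B_k\to Z$ is injective;
\item the uniform probability measure $u_k$ on $B_k$ satisfies $\|a_ku_k-u_k\|\le2/k$.
\end{enumerate}
We may assume that $Z$ is infinite cyclic or torsion. Let $D=B_1\cdots B_{k-1}$, with $D=\{e\}$ for $k=1$. If $Z$ is infinite cyclic, or torsion of unbounded exponent, take $a_k$ with $a_k^j\notin DD^{-1}$ for $1\le j\le k$, and put $B_k=\{e,a_k,\dots,a_k^k\}$. In the torsion case any element of order greater than $k|\langle D\rangle|$ will do. If $Z$ has bounded exponent, it has infinitely many elements of prime order. Take such an $a_k$ outside $\langle D\rangle$, and put $B_k=\langle a_k\rangle$.

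Partition $\N$ into infinite sets $I_i^+$, $I_i^-$ $(i\in\N)$, and write $I_i=I_i^+\cup I_i^-$. Let $\mu_i$ be a weak$^*$-cluster point, as $n\to\infty$, of the products $\prod_{k\in I_i,\,k\le n}u_k$. Let $x_i^\pm\in G^\luc$ be a cluster point of the sequence $(a_k)_{k\in I_i^\pm}$. In $\A=\luc(G)^*$, define
\[
r_i=\mu_i\big(\delta_{x_i^+}-\delta_{x_i^-}\big).
\]

By (ii), $\|a_k\mu_i-\mu_i\|\le2/k$ for $k\in I_i$. Since $\delta_{a_k}$ is central in $\A$, every $\lambda\in\A r_i$ satisfies $\|a_k\lambda-\lambda\|\to0$ along $I_i$. By (P2), $\delta_{x_i^+}\lambda=\lambda=\delta_{x_i^-}\lambda$. Therefore
\begin{equation}\label{ri}
r_i\A r_i=\{0\},\qquad\text{and so}\qquad r_i\in\rad\A.
\end{equation}

Let $\Sigma_i$ be the set of finite products $\prod_{k\in I_i}b_k$ with $b_k\in B_k$. Let $\Sigma_i^\pm$ consist of those products, other than $e$, whose last nontrivial factor has its index in $I_i^\pm$. Say that a mean is \emph{carried} by $S\subseteq Z$ if it lies in the weak$^*$-closed convex hull of $\{\delta_s:s\in S\}$. A product of means carried by $S$ and $S'$ is carried by $SS'$. If $s\in\Sigma_i$, then $sa_k\in\Sigma_i^\pm$ for all large $k\in I_i^\pm$. Hence $\mu_i\delta_{x_i^\pm}$ is carried by $\Sigma_i^\pm$.

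The subgroup $Z$ is right uniformly discrete. So there is $f_n\in\luc(G)$ which agrees on $Z$ with the characteristic function of $\Sigma_1^+\cdots\Sigma_n^+$. For distinct $i_1,\dots,i_n$, the product $r_{i_1}\cdots r_{i_n}$ is a signed sum of $2^n$ means, carried by the sets $\Sigma_{i_1}^\pm\cdots\Sigma_{i_n}^\pm$. By (i), such a set misses $\Sigma_1^+\cdots\Sigma_n^+$ unless $\{i_1,\dots,i_n\}=\{1,\dots,n\}$ and all signs are $+$. Products with a repeated index vanish by \eqref{ri}. Thus
\[
\pr{r_{i_1}\cdots r_{i_n}}{f_n}=
\begin{cases}
1&\text{if $(i_1,\dots,i_n)$ is a permutation of $(1,\dots,n)$,}\\
0&\text{otherwise.}
\end{cases}
\]
It follows that $(r_1+\dots+r_n)^n\ne0$, whereas $(r_1+\dots+r_n)^{n+1}=0$ by \eqref{ri}. Moreover, $r=\sum_i2^{-i}r_i$ is in the radical, and $\pr{r^n}{f_n}=n!\prod_{i\le n}2^{-i}\ne0$ for every $n$.
\end{proof}

\subsection{Radicals with square zero}
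From now on, $G$ is an infinite discrete group which is the union of finite subgroups $G_1\subseteq G_2\subseteq\cdots$ such that
\begin{equation}\label{ratio}
\varepsilon_n(g):=\max_{\chi}\frac{|\chi(g)|}{\chi(e)}\longrightarrow0\qquad\text{for every }g\ne e.
\end{equation}
Here $\chi$ runs over the nontrivial irreducible characters of $G_n$. Being locally finite, $G$ is amenable.

\begin{example}
Let $K$ be an infinite algebraic extension of the field with two elements. Then $SL(2,K)$ is an increasing union of groups $SL(2,q)$ with $q$ a power of $2$. In $SL(2,q)$, nontrivial irreducible characters have degree at least $q-1$. The centralizer of any $g\ne e$ has at most $q+1$ elements, so $|\chi(g)|\le\sqrt{q+1}$. Hence \eqref{ratio} holds.
\end{example}

We regard the elements of $\A=\ell^1(G)^{**}$ as measures on $\beta G$. For $O\subseteq G$ we write $\rho(O)$ for $\pr{\rho}{1_O}$, and we put
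\[
d_n(O)=\max_{x\in G}\frac{|O\cap G_nx|}{|G_n|},\qquad d(O)=\lim_nd_n(O).
\]
Each $d_n$ is subadditive, and $d_{n+1}\le d_n$. Call a measure \emph{singular} if it is singular with respect to every left invariant mean.

Veech's Theorem says that the translates of a point of $\beta G$ are distinct. The next lemma is an approximate version of this for singular measures.

\begin{lemma}\label{step}
Let $\mu$ be singular with $\|\mu\|=1$, let $k\in\N$, and let $O\subseteq G$ satisfy $d(O)<1/16$. There are a finitely supported probability measure $a$ on $G$ and a set $B\subseteq G$ such that
\begin{enumerate}
\item the sets $gB$, $g\in G_k$, are pairwise disjoint, and $d(O\cup G_kB)<1/16$;
\item $|ga\mu|(gB\setminus O)>3/4$ for every $g\in G_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=|\mu|$ and $\sigma=\sum_{s\in G}c_s\,s\eta$, where the $c_s$ are positive with sum $1$. The measure $\sigma$ is quasi-invariant and singular. Let $\pi$ be the associated unitary representation of $G$ on $L^2(\sigma)$. An invariant unit vector $\zeta$ would give a left invariant mean $|\zeta|^2\sigma$, so there is none. Hence the projections $P_n$ onto the $G_n$-invariant vectors tend strongly to $0$.

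Put $\xi=(d\eta/d\sigma)^{1/2}$. Then $\pi(s)\xi=(d(s\eta)/d\sigma)^{1/2}$, and so
\begin{equation}\label{overlap}
\|s\eta\wedge t\eta\|\le\pr{\pi(s)\xi}{\pi(t)\xi}\qquad(s,t\in G).
\end{equation}

Fix $l\ge k$ with $d_l(O)+|G_k|/|G_l|<1/16$, an integer $M>128|G_k|$, and $\gamma=1/(16|G_l|)$. For $n\ge l$, choose $t_1,\dots,t_M$ independently and uniformly in $G_n$, and put
\[
a=\frac1M\sum_{i=1}^M\delta_{t_i},\qquad\rho=a\eta.
\]
For fixed $g\in G_k$, the random variables $(gt_i\eta)(O)$ are independent, take values in $[0,1]$, and have mean at most $d_n(O)<1/16$. By Chebyshev's inequality, with probability at least $1-64|G_k|/M>1/2$ we have
\begin{equation}\label{avoid}
(g\rho)(O)<1/8\qquad\text{for all }g\in G_k.
\end{equation}

Let $\Theta$ be the sum of the numbers $\|st_i\eta\wedge s't_j\eta\|$ over all ordered pairs of distinct elements $(s,i)$, $(s',j)$ of $G_l\times\{1,\dots,M\}$. By \eqref{overlap}, a term with $i\ne j$ has expectation at most $\|P_n\xi\|^2$. If $i=j$, put $g=s'^{-1}s\ne e$. The average of $\pi(t^{-1}gt)$ over $t\in G_n$ acts on the $\chi$-isotypic subspace as the scalar $\chi(g)/\chi(e)$. So this term has expectation at most $\|P_n\xi\|^2+\varepsilon_n(g)$.

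The expectation of $\Theta$ therefore tends to $0$ as $n\to\infty$. We may thus fix $n$ and $t_1,\dots,t_M$ for which \eqref{avoid} holds and $\Theta<\gamma$.

Complex numbers satisfy $|\sum_iz_i|\ge\sum_i|z_i|-\sum_{i\ne j}\min(|z_i|,|z_j|)$. Applied to densities, this gives $\|a\mu\|>1-\gamma$. For $s\in G_l\setminus\{e\}$ we also have $\|\rho\wedge s^{-1}\rho\|\le\Theta<\gamma$. So there is $E_s\subseteq G$ with $\rho(G\setminus E_s)+\rho(sE_s)<\gamma$. Put
\[
B=\bigcap_{s\in G_l\setminus\{e\}}(E_s\setminus sE_s).
\]
Then $\rho(G\setminus B)<1/16$, and $B\cap sB=\varnothing$ for $s\in G_l\setminus\{e\}$. In particular $B$ meets each coset $G_lx$ at most once, so $d_l(G_kB)\le|G_k|/|G_l|$. This proves (i).

Since $|ga\mu|\le g\rho$, we finally have
\[
|ga\mu|(gB\setminus O)\ge\|a\mu\|-\rho(G\setminus B)-(g\rho)(O)>1-\tfrac1{16}-\tfrac1{16}-\tfrac18=\tfrac34.\qedhere
\]
\end{proof}

We can now imitate Proposition \ref{isom} inside the left ideal generated by $\mu$.

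\begin{lemma}\label{singular}
The radical of $\A$ contains no nonzero singular measure.
\end{lemma}

\begin{proof}
Let $\mu$ be singular with $\|\mu\|=1$. Apply Lemma \ref{step} for $k=1,2,\dots$, starting from $O=\varnothing$ and replacing $O$ by $O\cup G_kB$ after each step. We obtain probability measures $a_k$ and pairwise disjoint sets $B_{k,g}$ $(k\in\N,\ g\in G_k)$ with $|ga_k\mu|(B_{k,g})>3/4$.

Choose $f_{k,g}$ vanishing off $B_{k,g}$, with $\|f_{k,g}\|\le1$ and $\pr{ga_k\mu}{f_{k,g}}\in[3/4,1]$. Let $\nu$ be a weak$^*$-cluster point of $(a_k)$, and put $\lambda=\nu\mu$.

Given $w$ in the unit ball of $\ell^\infty(G)$, the function $f=\sum_{k,g}w(g)f_{k,g}$ is in that ball too. Since $|ga_k\mu|(G\setminus B_{k,g})<1/4$,
\[
|\pr{ga_k\mu}{f}-w(g)|\le\tfrac14+\tfrac14\qquad(g\in G_k).
\]
Hence $\|\lambda\cdot f-w\|\le1/2$, and so $|\pr{\tau\lambda}{f}|\ge|\pr{\tau}{w}|-\|\tau\|/2$ for every $\tau\in\A$. Taking the supremum over $w$, we get $\|\tau\lambda\|\ge\|\tau\|/2$. Thus $\|\lambda^n\|\ge2^{-n}$ for all $n$. It follows that $\lambda$ is not in the radical, and neither is $\mu$.
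\end{proof}

\begin{theorem}\label{exact}
Let $G$ satisfy \eqref{ratio}. Then $\rad\ell^1(G)^{**}$ consists precisely of the measures $\mu$ on $\beta G$ such that $\pr{\mu}{1}=0$ and $\mu$ is absolutely continuous with respect to some left invariant mean. Its square is zero.
\end{theorem}

\begin{proof}
Let $\W$ be the linear space of measures that are absolutely continuous with respect to some left invariant mean, and let $\W_0=\{\mu\in\W:\pr{\mu}{1}=0\}$.

We note first that almost periodic functions on $G$ are constant. Let $\theta$ be a finite dimensional unitary representation without nonzero invariant vectors. For large $n$ it has no nonzero $G_n$-invariant vectors, so \eqref{ratio} gives $\tr\theta(g)=0$ for $g\ne e$. But then $\dim\theta=\sum_{g\in G_n}\tr\theta(g)=0$.

By the de Leeuw--Glicksberg decomposition \cite[Section 4.3]{BJM}, every weakly almost periodic function on $G$ is therefore of the form $c+w_0$, where $c$ is constant and $m(|w_0|)=0$ for every left invariant mean $m$. So the members of $\W_0$ vanish on all weakly almost periodic functions.

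Let $m$ be a left invariant mean, $\varphi\in L^\infty(m)$ and $\nu\in\A$. From \eqref{product},
\[
|\pr{\nu(\varphi m)}{f}|\le\|\nu\|\,\|\varphi\|_\infty\pr{m}{|f|}\qquad(f\in\ell^\infty(G)).
\]
So $\nu(\varphi m)=\psi m$ for some $\psi\in L^\infty(m)$. For each $f$, the function $(\psi m)\cdot f$ is a matrix coefficient of the unitary representation of $G$ on $L^2(m)$, and hence it is weakly almost periodic. Thus $\mu\nu(\varphi m)=0$ for $\mu\in\W_0$. As $L^\infty(m)$ is dense in $L^1(m)$, we get $\W_0\A\W=\{0\}$. In particular $\W_0\subseteq\rad\A$ and $\W_0^2=\{0\}$.

Conversely, let $\mu\in\rad\A$. Then $\pr{\mu}{1}=0$, because characters vanish on the radical. The left invariant means are closed under countable convex combinations, so one of them maximizes the norm of the absolutely continuous part of $\mu$. The corresponding Lebesgue decomposition is $\mu=\mu_1+\mu_2$, with $\mu_1\in\W$ and $\mu_2$ singular.

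For $s\in G$ we have $s\mu_1-\mu_1\in\W_0\subseteq\rad\A$. So $s\mu_2-\mu_2$ is a singular element of the radical, and it vanishes by Lemma \ref{singular}. Then $|\mu_2|$ is both left invariant and singular, which forces $\mu_2=0$. Hence $\mu\in\W_0$.
\end{proof}

\begin{remark}
Theorem \ref{ideal} shows that the radical of $\ell^1(\mathbb F_2)^{**}$, with $\mathbb F_2$ the free group, has nonzero square. We do not know whether it is nilpotent.
\end{remark}

\end{document}
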